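\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\eps{\varepsilon}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\dcut{\delta_{\square}}
\newcommand\cwm{\mathcal W_{\uparrow}}
\newcommand\cC{\mathcal C}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\bbZ{\mathbb Z}
\newcommand\dm{d_{\uparrow}}
\newcommand\E{\mathbb E}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quasimonotone graphs and monotone limits]{The distance from a quasimonotone graph to the monotone graph limits}
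\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as, Janson and Riordan showed that a sequence of graphs approaches the set of monotone graph limits if and only if a certain functional $\Omega$ tends to zero along it. We determine the rate. Every graph $G$ is within cut distance $72\,\Omega(G)^{1/3}$ of a monotone kernel, and the exponent $1/3$ is best possible. The cube root is nevertheless not the true order: the largest distance compatible with $\Omega(G)\le\eps$ is $\eps^{1/3}(\log^*(1/\eps))^{-\Theta(1)}$, where $\log^*$ is the iterated logarithm.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In the theory of dense graph limits \cite{LSz,BCLSV}, graphs and their limits are represented by \emph{kernels}, that is, symmetric measurable functions $W:[0,1]^2\to[0,1]$. Kernels are compared in the cut metric $\dcut$. A function of two variables is \emph{monotone} if it is weakly increasing in each of them, and we write $\cwm$ for the set of monotone kernels. This set contains the limits of quasirandom graphs and those of threshold graphs. For a kernel $W$, and for a graph $G$ with associated step kernel $W_G$, let
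\[
 \dm(W):=\inf_{U\in\cwm}\dcut(W,U),\qquad \dm(G):=\dm(W_G).
\]

Bollob\'as, Janson and Riordan \cite{BJR} call a sequence $(G_\nu)$ with $|G_\nu|\to\infty$ \emph{quasimonotone} if all its subsequential limits are represented by monotone kernels. By compactness, this says that $\dm(G_\nu)\to0$. They characterized such sequences by a condition on edge counts. Let $e(v,A)$ be the number of neighbours of a vertex $v$ in a set $A$. For a graph $G$ on $n$ vertices and a linear order $\prec$ on its vertex set, put
\[
 \Omega(G,\prec):=\max_{A\subseteq V(G)}\frac1{n^3}\sum_{v\prec w}\bigl(e(v,A)-e(w,A)\bigr)_+,
 \qquad \Omega(G):=\min_\prec\Omega(G,\prec).
\]
The main theorem of \cite{BJR} states that $(G_\nu)$ is quasimonotone if and only if $\Omega(G_\nu)\to0$. Its proof passes to a limit and gives no rate.

Our aim is to find the rate, in other words the order of
\[
 \omega(\eps):=\sup\{\dm(G):\Omega(G)\le\eps\}.
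\]
We write $\log$ for the logarithm to base $2$, and $\log^*x$ for the number of times that $\log$ must be applied to $x$ to reach a number at most $1$. Our main result is the following.

\begin{theorem}\label{Tmain}
For all sufficiently small $\eps>0$,
\[
 \frac{\eps^{1/3}}{(\log^*(1/\eps))^{52}}\le\omega(\eps)\le\frac{\eps^{1/3}}{(\log^*(1/\eps))^{1/256}}.
\]
\end{theorem}

A slightly weaker upper bound has a short proof and holds in the whole range, so we state it separately. The first inequality below is already contained in \cite{BJR}.

\begin{theorem}\label{Tcube}
Every graph $G$ satisfies $\frac12\Omega(G)\le \dm(G)\le72\,\Omega(G)^{1/3}$.
\end{theorem}

Theorem~\ref{Tmain} shows that the exponent $1/3$ cannot be increased, and that the bound cannot even be divided by $\log\log\cdots\log(1/\Omega(G))$, with any fixed number of logarithms. It also shows that the natural guess $\omega(\eps)=\Theta(\eps^{1/3})$ is false.

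\begin{remark}
Our $\Omega$ is the functional $\Omega_1$ of \cite{BJR}. The main theorem there is phrased with a variant $\Omega_0$, which differs from $\Omega_1$ by less than $1/|G|$. Our upper bounds thus hold with $\eps=\Omega_0(G)+1/|G|$. The graphs giving the lower bound may be taken arbitrarily large, so they serve for $\Omega_0$ too. The upper bounds are proved for every order, with $\Omega(G,\prec)$ in place of $\Omega(G)$, and the approximating kernel is monotone in that order. They are also proved for kernels.
\end{remark}

We are not aware of an earlier quantitative form of the theorem of \cite{BJR}. The closest results concern Robinson kernels, which increase towards the diagonal. Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} introduced a functional $\Gamma$ for these, similar to $\Omega$. Ghandehari and Janssen \cite{GJ} proved that every kernel $W$ is within $14\,\Gamma(W)^{1/7}$ of a Robinson kernel in cut norm. Ghandehari and Mishura \cite{GM} obtained power bounds for another functional, also for unbounded kernels. We do not use these results.

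Several of our tools are borrowed. Averaging over a partition into intervals is used in \cite[Section~5]{BJR}, and sorting one coordinate at a time is standard in monotonicity testing \cite{DGLRRS,BRY}. In the upper bound we choose scales by an energy increment, as in Szemer\'edi's regularity lemma \cite{Sz}. We also simplify a test function by Maurey's sampling argument \cite{Pis}, which plays the role of the weak regularity lemma \cite{FK}. The lower bound superimposes random signs on a tower of scales, in the spirit of Gowers \cite{Gow}. The signs are carried by nested oscillations of the kind used in convex integration \cite{MS}, and their analysis uses almost disjoint sets as in Nisan and Wigderson \cite{NW}.

\subsection{A problem}
We have not tried to optimize the exponents $52$ and $1/256$, and our methods do not appear to make them meet.

\begin{problem}
Is there a constant $a$ with $\omega(\eps)=\eps^{1/3}(\log^*(1/\eps))^{-a+o(1)}$? If so, what is it?
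\end{problem}

Section~\ref{Sprel} reduces the upper bounds to statements about matrices and proves Theorem~\ref{Tcube}. Section~\ref{Supper} improves on the cube root. Section~\ref{Ssign} constructs the sign matrices needed for the example of Section~\ref{Slower}, and Theorem~\ref{Tmain} is deduced in Section~\ref{Spf}.

\section{Kernels, matrices and rearrangements}\label{Sprel}

All implicit constants are absolute. Norms are taken with respect to Lebesgue measure or counting measure, without normalization. In particular,
\[
 \cn F:=\sup_{|f|,|g|\le1}\Bigl|\iint F(x,y)f(x)g(y)\Bigr|\le4\sup_{A,B}\Bigl|\iint_{B\times A}F\Bigr|.
\]
For kernels, $\dcut(W,U)=\inf_\varphi\cn{W-U^\varphi}$, where $U^\varphi(x,y)=U(\varphi(x),\varphi(y))$ and $\varphi$ runs over the measure-preserving bijections of $[0,1]$. Every kernel is the limit in cut norm of kernels $W_{G_\nu}$ with $|G_\nu|\to\infty$. See \cite{BCLSV} for these facts.

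For a function $h$ on an interval of reals or of integers, let $h^*$ be its increasing rearrangement, and let
\[
 \inv(h):=\iint_{x<x'}\bigl(h(x)-h(x')\bigr)_+ .
\]
Recall that $h\mapsto h^*$ preserves pointwise inequalities and is a contraction in $L^1$. Write $F_A(x):=\int_AF(x,y)\,dy$, and for a kernel $W$ put
\[
 \Omega(W,<):=\sup_A\inv(W_A),\qquad \Delta(W):=\inf_{U\in\cwm}\cn{W-U}.
\]
Thus $\dm(W)\le\Delta(W)$. We quote three facts from \cite{BJR}, with the numbering of the arXiv version. If the vertices of $G$ are listed in the order $\prec$ when $W_G$ is formed, then
\begin{equation}\label{facts}
 \Omega(W_G,<)=\Omega(G,\prec);\qquad
 |\Omega(W,<)-\Omega(W',<)|\le\cn{W-W'}
\end{equation}
for all kernels $W,W'$ (Lemmas 4.6 and 6.2 there). Moreover, $\Omega(G)\le2\dm(G)$ (Lemmas 3.1, 4.7 and 6.6).

\begin{lemma}\label{Lsort}
\textup{(i)} If $h:[0,1]\to[0,1]$, then $\|h-h^*\|_1\le2\inv(h)^{1/2}$.

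\textup{(ii)} For every real matrix $M$ there is a monotone matrix $\widehat M$, with the same multiset of entries, such that $\|M-\widehat M\|_1\le2\sum_h\inv(h)$. Here $h$ runs over the rows and columns of $M$.
\end{lemma}

\begin{proof}
Let $k_t$ be the common measure of $\{h>t\ge h^*\}$ and $\{h^*>t\ge h\}$. The first set lies to the left of the second. Hence $\inv(h)\ge\int k_t^2\,dt$, while $\|h-h^*\|_1=2\int k_t\,dt$. This gives (i) by the Cauchy--Schwarz inequality. For a finite sequence $k_t$ is an integer, so $\|h-h^*\|_1\le2\inv(h)$.

For (ii), let $\mathsf S_i$ sort along the $i$th coordinate. Since sorting preserves pointwise inequalities, $\widehat M:=\mathsf S_2\mathsf S_1M$ is monotone. Since it is a contraction, $\|\widehat M-M\|_1\le\|\mathsf S_1M-M\|_1+\|\mathsf S_2M-M\|_1$.
\end{proof}

\begin{definition}
An $n\times n$ matrix $M$ with entries in $[0,n]$ is \emph{$\beta$-tame} if, for every $A\subseteq[n]$, both $i\mapsto\sum_{j\in A}M(i,j)$ and $j\mapsto\sum_{i\in A}M(i,j)$ have $\inv\le\beta n$.
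\end{definition}

\begin{lemma}\label{Ldisc}
Let $W$ be a kernel with $\Omega(W,<)\le\eps$, and let $n\ge1$. There is an $n^3\eps$-tame $n\times n$ matrix $M$ such that every monotone matrix $V$ with entries in $[0,n]$ satisfies
\[
 \Delta(W)\le32\sqrt\eps+8/n+n^{-3}\cn{M-V}.
\]
\end{lemma}

\begin{proof}
Divide $[0,1]$ into equal intervals $I_1,\dots,I_n$. Let $P$ be the operator that averages over these intervals, and let $W_n=(P\otimes P)W$. Let $M(i,j)$ be $n$ times the value of $W_n$ on $I_i\times I_j$. If $\tilde A=\bigcup_{j\in A}I_j$, then $\sum_{j\in A}M(i,j)$ is $n^2$ times the average of $W_{\tilde A}$ on $I_i$. By convexity this sequence has $\inv\le n^4\eps$, so $M$ is $n^3\eps$-tame.

For any $A\subseteq[0,1]$ and $h=W_A$, Lemma~\ref{Lsort}(i) gives
\[
 \|h-Ph\|_1\le2\|h-h^*\|_1+\|h^*-Ph^*\|_1\le4\sqrt\eps+1/n.
\]
By averaging over level sets, the same bound holds for $h=\int W(\cdot,y)g(y)\,dy$ with $0\le g\le1$. Apply it with $g=1_A$ and with $g=P1_B$, using
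\[
 W-W_n=((1-P)\otimes1)W+(P\otimes(1-P))W.
\]
We obtain $|\iint_{B\times A}(W-W_n)|\le8\sqrt\eps+2/n$. Finally, as $M$ is symmetric, the monotone step kernel with values $(V+V^{\mathsf T})/2n$ is within $n^{-3}\cn{M-V}$ of $W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcube}]
Let $\Omega(W,<)\le\eps$, where $0<\eps\le1$, and take $n=\lceil\eps^{-1/3}\rceil$. The matrix $M$ of Lemma~\ref{Ldisc} is $8$-tame, so $\|M-\widehat M\|_1\le32n^2$ by Lemma~\ref{Lsort}(ii). Hence $\Delta(W)\le32\sqrt\eps+40/n\le72\eps^{1/3}$. Now apply this to $W_G$ and use \eqref{facts}.
\end{proof}

For the lower bound we need to know that relabelling does not help much.

\begin{lemma}\label{Lrelabel}
Every kernel satisfies $\Delta(W)\le5\dm(W)+4\,\Omega(W,<)^{1/2}$.
\end{lemma}

\begin{proof}
Let $U\in\cwm$ and $\eta=\cn{W-U^\varphi}$, and consider the marginals $u=U_{[0,1]}$ and $w=W_{[0,1]}$. We have $\|w-u\circ\varphi\|_1\le\eta$, and therefore $\|w^*-u\|_1\le\eta$. By Lemma~\ref{Lsort}(i),
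\[
 \|u-u\circ\varphi\|_1\le2\eta+2\,\Omega(W,<)^{1/2}.
\]
The difference of two rows of $U$ has constant sign. Changing one variable at a time, we get $\|U-U^\varphi\|_1\le2\|u-u\circ\varphi\|_1$. The triangle inequality completes the proof.
\end{proof}

\section{Improving on the cube root}\label{Supper}

Sorting brings a $\beta$-tame matrix within $O(\beta n^2)$ of a monotone one. We show that in the cut norm the factor $\beta$ can be removed when $n$ is very large.

\begin{proposition}\label{Pupper}
Let $\beta$ and $n$ be powers of $2$, with $\beta$ sufficiently large and $\log^*n\ge\beta^{85}$. For every $\beta$-tame $n\times n$ matrix $M$ there is a monotone matrix $V$, with entries in $[0,n]$, such that $\cn{M-V}=O(n^2)$.
\end{proposition}

The plan is as follows. We start from a rough monotone approximation $U$ and divide the matrix into boxes. Given a test function, we group together nearby boxes on which it looks the same. By tameness, the sum of $M$ over a group is almost monotone. We then move the level curves of $U$ inside the boxes until its sum over each group is close to that of $M$. This is possible because, at a suitable scale, nearby level curves are almost parallel.

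Throughout the section $M$ is fixed and $r:=\beta^2$. We extend $M$, and the matrix $U$ below, to $\bbZ^2$ by giving them the value $0$ at points with a nonpositive coordinate and the value $n$ at all other points outside $[n]^2$. The extension preserves monotonicity. It also preserves the inequalities defining tameness, now for all finite $A\subseteq\bbZ$.

\subsection{A first approximation}
We shall work in a square $\Lambda\supseteq[n]^2$ of side $2n$. For a power of two $h\le n$, its sides are divided into \emph{$h$-intervals}, and $\Lambda$ is divided into disjoint \emph{$h$-boxes}. The boundary $\partial q$ of a box $q$ consists of its first and last rows and columns. It is the union of two chains in the coordinatewise order. Note that if a monotone function is altered away from the boundaries of the $h$-boxes, and stays monotone on each box, then it stays monotone.

Let $F$ be monotone on an $r$-box $q=[x_0,x_1]\times[y_0,y_1]$. Put $F^\pm:=F$ on $\partial q$, and elsewhere in $q$ put
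\[
 F^-(x,y):=\max\{F(x_0,y),F(x,y_0)\},\qquad F^+(x,y):=\min\{F(x_1,y),F(x,y_1)\}.
\]
Both functions are monotone on $q$, and $F^-\le F\le F^+$.

\begin{lemma}\label{Lfirst}
There is a monotone matrix $U$ with entries in $\{0,\dots,n\}$, and a choice of $\Lambda$, such that $\|M-U\|_1=O(\beta n^2)$ and
\[
 \sum_{z\in\Lambda}\xi(z)=O(n^2),\qquad\text{where }\ \xi(z):=\dist\bigl(M(z),[U^-(z),U^+(z)]\bigr).
\]
\end{lemma}

\begin{proof}
Divide $[n]$ into blocks of length $\beta$. Let $A_i$ be the matrix obtained by averaging $M$ over these blocks in the $i$th coordinate. Regard $A_1$ as an $(n/\beta)\times n$ matrix. By tameness, its $n$ lines in the first direction have $\inv\le n/\beta$, and its $n/\beta$ lines in the second direction have $\inv\le n$. The same applies to $A_2$ with the directions exchanged. So Lemma~\ref{Lsort}(ii) gives monotone $n\times n$ matrices $\widehat A_i$ with $\|A_i-\widehat A_i\|_1\le4n^2$.

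Let $e_1,e_2$ be the unit vectors. Tameness for single lines gives
\[
 \sum_z\bigl(A_i(z-\beta e_i)-M(z)\bigr)_+\le n^2,\qquad
 \sum_z\bigl(M(z)-A_i(z+\beta e_i)\bigr)_+\le n^2,
\]
where terms involving points outside $[n]^2$ are omitted. For $z\in[n]^2$ define
\[
 U(z):=\bigl\lfloor\max\{\widehat A_1(z-\beta e_1),\widehat A_2(z-\beta e_2)\}\bigr\rfloor,
\]
reading undefined terms as $0$. Then $U$ is monotone, and
\begin{equation}\label{onesided}
 \sum_z\bigl(U(z)-M(z)\bigr)_++\sum_{i=1}^2\sum_z\bigl(M(z)-U(z+2\beta e_i)\bigr)_+=O(n^2).
\end{equation}
Since $\sum_{z\in[n]^2}(U(z+2\beta e_1)-U(z))\le2\beta n^2$, it follows that $\|M-U\|_1=O(\beta n^2)$.

Choose the position of $\Lambda$ uniformly at random modulo $r$ in each coordinate. If $z$ is at distance at least $2\beta$ from the boundary of its $r$-box, then $\xi(z)$ is at most the contribution of $z$ to \eqref{onesided}. The alternative has probability $O(\beta/r)=O(1/\beta)$, and then $\xi(z)\le|M(z)-U(z)|$. So the expectation of $\sum\xi(z)$ is $O(n^2)$.
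\end{proof}

\subsection{Choosing the scales}
Fix $U$ and $\Lambda$. For $\lambda\in[n]$ let $S_\lambda:=\{z\in\Lambda:U(z)\ge\lambda\}$. This is an \emph{upset}: if $z\in S_\lambda$ and $z\le z'\in\Lambda$, then $z'\in S_\lambda$. A set \emph{splits} a box if it contains some but not all of its points. An upset splits at most one box on each diagonal of boxes. Hence, for the $R$-boxes $Q$,
\begin{equation}\label{split}
 \sum_Q\osc_QU=\bigl|\{(Q,\lambda):S_\lambda\text{ splits }Q\}\bigr|\le4n^2/R,
\end{equation}
where $\osc$ denotes the maximum minus the minimum.

For $\theta\in[-1,1]$ let $L_\theta(x,y):=(1-\theta)x+(1+\theta)y$, a monotone function. If $S$ splits $Q$, define its \emph{width} in $Q$ by
\[
 w_\theta(Q,S):=\Bigl(\max_{Q\setminus S}L_\theta-\min_{Q\cap S}L_\theta\Bigr)_+ .
\]

\begin{lemma}\label{Lscales}
There are powers of two $R\ge r^7$ and $H=\beta R\,2^{R^3}\le n$, and a number $\theta\in[-1,1]$ for each $H$-box, such that
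\[
 \sum w_{\theta(Q)}(Q,S_\lambda)=O(r^{-7}n^2).
\]
The sum is over the pairs counted in \eqref{split}, and $\theta(Q)$ is the number attached to the $H$-box containing $Q$.
\end{lemma}

\begin{proof}
Represent the points of $\Lambda$ by the unit cells of $[0,2n]^2$. Then $S_\lambda$ is the region above a lattice path from $(0,2n)$ to $(2n,0)$. Write this path as $x+y=\gamma_\lambda(t)$, where $t=x-y\in[-2n,2n]$. We have $|\gamma_\lambda'|=1$ and $\gamma_1\le\gamma_2\le\cdots$. Let $\theta_\lambda^h$ be the function obtained by averaging $\gamma_\lambda'$ over the intervals $[ah,(a+1)h]$, $a\in\bbZ$.

Put $\delta=r^{-7}$ and $h_0=1$, and define
\[
 R_m=h_m/\delta,\qquad H_m=\beta R_m2^{R_m^3},\qquad h_{m+1}=H_m/\delta^2.
\]
These are powers of two, and $\log^*h_m\le2m+\log^*(r^7)$. So $h_m\le n$ for $m\le\delta^{-6}=\beta^{84}$. By orthogonality,
\[
 \sum_{m<\delta^{-6}}\sum_\lambda\int\bigl|\theta_\lambda^{h_m}-\theta_\lambda^{h_{m+1}}\bigr|^2\le4n^2.
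\]
Choose $m$ with the smallest contribution, and write $h,R,H,h'$ for $h_m,R_m,H_m,h_{m+1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{energy}
 \sum_\lambda\int\bigl|\theta_\lambda^h-\theta_\lambda^{h'}\bigr|\le4\delta^3n^2.
\end{equation}

Given $t$, let $T$ be the averaging interval of length $h'$ that contains it. Call $(\lambda,t)$ \emph{good} if $\int_T|\theta_\lambda^h-\theta_\lambda^{h'}|\le\delta^2h'=H$ and $t$ is at distance at least $\delta h'$ from the ends of $T$. By \eqref{energy}, the pairs that are not good have total measure $O(\delta n^2)$. If $(\lambda,t)$ is good, then on $T$ the function $\gamma_\lambda$ is within $O(H)$ of a linear function of slope $\theta_\lambda^{h'}(t)$.

Suppose that two good pairs give points of the same closed $H$-box. They then have the same $T$. Their linear functions differ by $O(H)$ at a time at least $\delta h'$ from both ends of $T$. Since the paths do not cross, one of these functions is at most the other plus $O(H)$ throughout $T$. The two slopes therefore differ by $O(H/\delta h')=O(\delta)$. Attach to each $H$-box the slope of one good pair in it, or $0$ if there is none.

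The times at which the path $\gamma_\lambda$ lies in the closed box $Q$ form an interval $T(Q,\lambda)$. Each point lies in at most four closed boxes, so \eqref{energy} and our choice give
\[
 \sum_{Q,\lambda}\int_{T(Q,\lambda)}\bigl|\theta_\lambda^h-\theta(Q)\bigr|=O(\delta n^2).
\]
Along the path, $L_\theta=\gamma_\lambda(t)-\theta t$. So the oscillation of $L_{\theta(Q)}$ on the part of the path in $Q$ is at most the corresponding integral plus $O(h)$.

If $S_\lambda$ splits $Q$, then this oscillation bounds the width. Indeed, the centre of each cell of $Q\setminus S_\lambda$ is coordinatewise below some point of the path in $Q$, and the centre of each cell of $Q\cap S_\lambda$ is above one. By \eqref{split}, the terms $O(h)$ add up to $O(hn^2/R)=O(\delta n^2)$.
\end{proof}

\subsection{Uncrossing}
The \emph{trace} of a set on $\partial q$ is its intersection with $\partial q$. Two sets are \emph{nested} if one contains the other, and they \emph{cross in $q$} if their intersections with $q$ are not nested. Families of sets may have repeated members.

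\begin{lemma}\label{Luncross}
Let $(S_a)$ be a finite family of upsets of $[R]^2$. There is a family of upsets $(S_a')$ such that $\sum_a1_{S_a'}=\sum_a1_{S_a}$, each $S_a'$ has the same trace on $\partial[R]^2$ as $S_a$, and any two of the $S_a'$ cross in at most four $r$-boxes.
\end{lemma}

\begin{proof}
Among the families with the first two properties, choose one that maximizes $\sum_a|S_a'|^2$. Let $S,S'$ be two members with $|S|\ge|S'|$. Let $C$ be a component of $S'\setminus S$ in the graph that joins comparable points. Both $S\cup C$ and $S'\setminus C$ are upsets, and moving $C$ from $S'$ to $S$ increases the sum of squares. So $C$ must meet $\partial[R]^2$. This boundary is the union of two chains, so there are at most two components.

A point $z\in S\setminus S'$ is incomparable with every point of $C$. As $C$ is connected, $z$ is either north-west of all of $C$ or south-east of all of $C$. Suppose that each of two $r$-boxes contains a point of $C$ and a point of $S\setminus S'$ north-west of $C$. Comparing coordinates shows that the two boxes coincide. The same holds for south-east, so each component accounts for at most two crossings.
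\end{proof}

\subsection{Proof of Proposition~\ref{Pupper}}
We approximate $M$ on $\Lambda$ and then restrict to $[n]^2$. Let $\phi$ be a convex combination of functions $f(x)g(y)$ on $\Lambda$, with $f$ and $g$ taking values $\pm1$. By the minimax theorem it suffices to find, for each such $\phi$, a monotone $V:\Lambda\to[0,n]$ with $\langle M-V,\phi\rangle=O(n^2)$.

\smallskip
\emph{Step 1: grouping the boxes.}
For $z$ in an $R$-box $Q$, put $Z(z):=|M(z)-U(z)|+\osc_QU$. By Lemma~\ref{Lfirst} and \eqref{split}, $\sum Z=O(Rn^2)$. Let $\phi_0$ be the average of $R^2$ products $f_k(x)g_k(y)$, drawn independently according to the weights in $\phi$. Then $\E|\phi-\phi_0|\le1/R$ at each point, so we may fix $\phi_0$ with
\begin{equation}\label{sample}
 \textstyle\sum Z\,|\phi-\phi_0|=O(n^2).
\end{equation}

Call two $R$-intervals in the first coordinate equivalent if they lie in the same $H$-interval and every $f_k$ has the same pattern of signs on both. Do the same in the second coordinate with the $g_k$. In each coordinate there are at most $(2n/H)2^{R^3}=2n/(\beta R)$ equivalence classes. A \emph{group} is a set of $R$-boxes $\cC=\cI\times\cJ$, where $\cI$ and $\cJ$ are classes. Identify each box with $[R]^2$ by translation, and write $F[\cC]:=\sum_{Q\in\cC}F|_Q$.

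We shall construct a monotone $V$, equal to $U$ on the boundary of every $R$-box, such that
\begin{equation}\label{goal}
 \sum_\cC\bigl\|M[\cC]-V[\cC]\bigr\|_1=O(n^2).
\end{equation}
This is enough. Indeed, $\phi_0$ is the same on all boxes of a group, so \eqref{goal} bounds $\langle M-V,\phi_0\rangle$. Also $|M-V|\le Z$, so \eqref{sample} bounds $\langle M-V,\phi-\phi_0\rangle$.

Fix $\cJ$ and $v\in[R]$, and apply tameness to the set of $v$th elements of the intervals in $\cJ$. This gives
\[
 \sum_\cI\inv\bigl(M[\cI\times\cJ](\cdot,v)\bigr)\le\beta n.
\]
There are at most $2n/\beta$ pairs $(\cJ,v)$, and the other coordinate behaves in the same way. By Lemma~\ref{Lsort}(ii) and rounding, there are monotone integer-valued functions $Y_\cC$ on $[R]^2$ with
\begin{equation}\label{Y}
 \sum_\cC\bigl\|M[\cC]-Y_\cC\bigr\|_1=O(n^2).
\end{equation}

\smallskip
\emph{Step 2: making the level sets almost nested.}
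Fix a group $\cC$. Its boxes share a value of $\theta$. Consider the family of upsets $S_\lambda\cap Q$ of $[R]^2$, indexed by $(Q,\lambda)\in\cC\times[n]$. Their indicators sum to $U[\cC]$.

Let $\sigma=r^{-6}$, and cut $[R]^2$ into strips $\{a\le L_\theta<a+\sigma R\}$, where $a$ runs through a translate of $\sigma R\bbZ$. For each member $S$ that splits $[R]^2$, consider the strip in which $L_\theta$ attains its minimum on $S$. Assign $S$ to this strip if
\begin{equation}\label{strip}
 \{L_\theta\ge a+\sigma R\}\subseteq S\subseteq\{L_\theta\ge a\},
\end{equation}
and otherwise call $S$ \emph{stray}. For a random translate, a member of width $w$ is stray with probability at most $w/\sigma R$. Choose a translate, for each group, with at most the expected number of stray members. By Lemma~\ref{Lscales}, the number of stray members in all groups together is $O(n^2/rR)$.

Apply Lemma~\ref{Luncross} separately to the members assigned to each strip. As the sum of their indicators is unchanged, \eqref{strip} still holds. In particular, members assigned to different strips are nested.

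For each $r$-box $q\subseteq[R]^2$ we now \emph{freeze} some members. First freeze the stray members that split $q$. Next, for each strip, let $X_q$ be the number of pairs of its members that cross in $q$. Freeze those of its members whose trace on $\partial q$ is the trace of at most $\sqrt{X_q}$ of its members. There are at most $4r^2$ possible traces, so this freezes at most $4r^2\sqrt{X_q}$ members. Two traces that survive in the same strip are nested, since otherwise there would be more than $X_q$ crossing pairs. Hence \emph{the traces on $\partial q$ of all unfrozen members form a chain}.

Let $k_{\cC,q}$ be the number of members frozen at $q$. A stray member splits at most $2R/r$ of the $r$-boxes, so the stray members contribute $O(n^2/r^2)$ to $\sum_{\cC,q}k_{\cC,q}$. Now consider a strip with $m$ members. By Lemma~\ref{Luncross}, $\sum_qX_q\le2m^2$. Since $\sigma R\ge r$, \eqref{strip} shows that $X_q=0$ for all but $O(\sigma R^2/r^2)$ boxes $q$. By the Cauchy--Schwarz inequality, the strip contributes
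\[
 O\bigl(r^2\cdot\sqrt\sigma\,(R/r)\cdot m\bigr)=O(Rm/r^2).
\]
Summing over strips and groups with \eqref{split}, we obtain
\begin{equation}\label{frozen}
 \sum_{\cC,q}k_{\cC,q}=O(n^2/r^2).
\end{equation}

\smallskip
\emph{Step 3: redrawing the level sets.}
Fix $\cC$ and $q$, and write $k=k_{\cC,q}$. Let $F$ be the sum on $q$ of the indicators of the unfrozen members, so that $U[\cC]-k\le F\le U[\cC]$. Let $Y'$ be the pointwise median of $F^-$, $Y_\cC$ and $F^+$. It is monotone and integer-valued on $q$, and it equals $F$ on $\partial q$.

List the unfrozen members in decreasing order of their traces on $\partial q$. Because the traces form a chain, the $j$th member has the same trace as $\{Y'\ge j\}$. Replace its part in $q$ by $\{Y'\ge j\}$. Do this for every $q$. Each member remains an upset of $[R]^2$ and keeps its trace on $\partial[R]^2$.

On each $R$-box $Q$, define $V$ to be the sum of the indicators of the $n$ members now indexed by $(Q,\lambda)$, $\lambda\in[n]$. Then $V$ takes values in $[0,n]$, is monotone on $Q$, and equals $U$ on $\partial Q$. So $V$ is monotone on $\Lambda$.

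On $q$ we have $V[\cC]=Y'+U[\cC]-F$, and hence $|V[\cC]-Y'|\le k$. A minimum of sums is at least the sum of the minima, so $F^+\ge U^+[\cC]-k$. Similarly $F^-\le U^-[\cC]$. Therefore
\[
 |Y'-Y_\cC|=\dist\bigl(Y_\cC,[F^-,F^+]\bigr)\le k+\bigl|Y_\cC-M[\cC]\bigr|+\xi[\cC],
\]
and consequently
\[
 \bigl|V[\cC]-M[\cC]\bigr|\le2k+2\bigl|Y_\cC-M[\cC]\bigr|+\xi[\cC]\qquad\text{on }q.
\]
Sum over the $r^2$ points of $q$, over $q$ and over $\cC$. By \eqref{frozen}, \eqref{Y} and Lemma~\ref{Lfirst}, we get \eqref{goal}.\qed

\section{Sign matrices}\label{Ssign}

For the lower bound we need sign matrices that look random on rectangles but are well approximated by short combinations of rectangles. For a function $Z$ of two variables, let $\|Z\|_*$ be the infimum of $\sum_k\|f_k\|_\infty\|g_k\|_\infty$ over all representations $Z(x,y)=\sum_kf_k(x)g_k(y)$. This norm is submultiplicative for pointwise products, and
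\begin{equation}\label{dual}
 \Bigl|\iint ZF\Bigr|\le\|Z\|_*\cn F.
\end{equation}

\begin{definition}
A matrix $\chi$ with entries $\pm1$ is \emph{$(a,K)$-flat} if all real vectors $b,c$ satisfy
\[
 |b^{\mathsf T}\chi c|\le a\|b\|_1\|c\|_1+K\|b\|_2\|c\|_2.
\]
\end{definition}

\begin{lemma}\label{Ltensor}
If $\chi_i$ is $(a_i,K_i)$-flat for $i=1,2$, then $\chi_1\otimes\chi_2$ is $(a_1+a_2,K_1K_2)$-flat.
\end{lemma}

\begin{proof}
Write $b=(b_i)$, with $i$ indexing the rows of $\chi_1$, and $c=(c_j)$, with $j$ indexing the columns of $\chi_2$. Let $u_j$ be $\chi_1c_j$ with its entries truncated at $\pm a_1\|c_j\|_1$, and let $v_j=\chi_1c_j-u_j$. Then $\|v_j\|_\infty\le\|c_j\|_1$. Also
\[
 v_j^{\mathsf T}\chi_1c_j=a_1\|v_j\|_1\|c_j\|_1+\|v_j\|_2^2,
\]
so flatness gives $\|v_j\|_2\le K_1\|c_j\|_2$. Now
\[
 b^{\mathsf T}(\chi_1\otimes\chi_2)c=\sum_ib_i^{\mathsf T}\chi_2\bigl(u_j(i)+v_j(i)\bigr)_j.
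\]
The terms in $u$ contribute at most $a_1\|b\|_1\|c\|_1$ in absolute value. By the flatness of $\chi_2$, those in $v$ contribute at most
\[
 a_2\|b\|_1\|c\|_1+K_2\sum_i\|b_i\|_2\Bigl(\sum_jv_j(i)^2\Bigr)^{1/2}
 \le a_2\|b\|_1\|c\|_1+K_1K_2\|b\|_2\|c\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lgadget}
Let $\alpha>0$ be sufficiently small and let $N\ge\alpha^{-7}$ be a power of two. There are $N\times N$ matrices $\chi$, $P$ and $Q$ such that
\begin{enumerate}
\item[(i)] $\chi$ has entries $\pm1$ and is $(\alpha,(1+\alpha)\sqrt N)$-flat;
\item[(ii)] $|\chi-P|\le Q$ entrywise, and the average entry of $Q$ is at most $\alpha$;
\item[(iii)] $\|P\|_*,\|Q\|_*\le\min\bigl\{N,\ (\alpha^{-1}\log N)^{O(\log(1/\alpha))}\bigr\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A Hadamard matrix $\chi$, with $P=\chi$ and $Q=0$, achieves the bound $N$. It remains to achieve the other bound. Let
\[
 \lambda=\ln(8/\alpha),\qquad m=\lceil1000\,\alpha^{-2}\ln N\rceil,\qquad p=m^{-3},\qquad D=\lceil\lambda m^6\rceil.
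\]
Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent random subsets of $[D]$, each containing each point independently with probability $p$. Put $t_{ij}=|X_i\cap Y_j|$ and $\chi_{ij}=(-1)^{t_{ij}}$. Below, `whp' means with probability tending to $1$ as $\alpha\to0$, uniformly in $N$.

By Chernoff bounds, whp every $Y_j$ has at least $3pD/4$ points and any two of them share at most $m$ points. Condition on such sets $Y_j$.

Fix a set $A$ of $m$ columns. Each $Y_j$ with $j\in A$ has at least $3pD/4-m^2\ge pD/2$ points lying in no other $Y_{j'}$ with $j'\in A$. Reveal the sets $X_i$ outside these private points. The signs $\chi_{ij}$, $i\in[N]$, $j\in A$, are then independent, and their means have absolute value at most $(1-2p)^{pD/2}\le\alpha/8$.

Suppose that $b$ and $c$ each have $m$ entries $\pm1/m$ and all other entries zero. By Hoeffding's inequality, $|b^{\mathsf T}\chi c|>\alpha/4$ with probability at most $2e^{-\alpha^2m^2/128}$. There are at most $(2N)^{2m}$ such pairs. So whp, by convexity,
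\begin{equation}\label{spread}
 |b^{\mathsf T}\chi c|\le\alpha/4\quad\text{whenever }\|b\|_1,\|c\|_1\le1\text{ and }\|b\|_\infty,\|c\|_\infty\le1/m.
\end{equation}

Next, conditionally on the $Y_j$ alone, the rows of $\chi$ are independent. The mean of $\chi_{ij}$ is $\mu_j=(1-2p)^{|Y_j|}\le\alpha/8$. For $j\ne j'$, the covariance of $\chi_{ij}$ and $\chi_{ij'}$ is
\[
 (1-2p)^{|Y_j\triangle Y_{j'}|}\bigl(1-(1-2p)^{2|Y_j\cap Y_{j'}|}\bigr)\in[0,4pm]\subseteq[0,\alpha/4m].
\]
Since $N\ge\alpha^{-7}$, Hoeffding's inequality shows that whp all the averages $N^{-1}\sum_i(\chi_{ij}-\mu_j)(\chi_{ij'}-\mu_{j'})$, including those with $j=j'$, are within $\alpha/4m$ of their expectations. Then any $m$ columns of the centred matrix have operator norm at most $(1+\alpha/2)\sqrt N$. Thus
\begin{equation}\label{sparse}
 |b^{\mathsf T}\chi c|\le\tfrac\alpha8\|b\|_1\|c\|_1+(1+\tfrac\alpha2)\sqrt N\,\|b\|_2\|c\|_2
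\end{equation}
whenever $c$ has at most $m$ nonzero entries. By symmetry, whp \eqref{sparse} also holds whenever $b$ has at most $m$ nonzero entries.

For general vectors write $b=b'+b''$, where $b'$ consists of the $m$ entries of largest absolute value, and similarly $c=c'+c''$. Then $\|b''\|_\infty\le\|b\|_1/m$ and $\|c''\|_\infty\le\|c\|_1/m$. Use \eqref{spread} for $(b'',c'')$ and \eqref{sparse} for $(b',c'')$ and $(b'',c')$. For the remaining pair, use
\[
 |b'^{\mathsf T}\chi c'|\le m\|b\|_2\|c\|_2\le\tfrac\alpha2\sqrt N\,\|b\|_2\|c\|_2.
\]
Since $\|b'\|_2\|c''\|_2+\|b''\|_2\|c'\|_2\le\|b\|_2\|c\|_2$, this proves that (i) holds whp.

Finally, let $k=\lceil8e\lambda\rceil$ and
\[
 P_{ij}=\sum_{s<k}(-2)^s\binom{t_{ij}}s,\qquad Q_{ij}=2^k\binom{t_{ij}}k.
\]
Taylor's formula for $(1-z)^t$, evaluated at $z=2$, gives $|\chi-P|\le Q$. Moreover $\E Q_{ij}\le(2p^2D)^k/k!\le2^{-k}\le\alpha/2$, so (ii) holds with probability at least $1/2$. The matrix $\binom{t_{ij}}s$ is the sum, over the $s$-sets $I\subseteq[D]$, of the products $1_{I\subseteq X_i}1_{I\subseteq Y_j}$. Hence $\|P\|_*,\|Q\|_*\le(2D)^k$, which gives (iii).
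\end{proof}

\section{A kernel that is far from monotone}\label{Slower}

\begin{proposition}\label{Plower}
There is a constant $c>0$ such that, for all sufficiently small $\eps$, some kernel $W$ satisfies
\[
 \Omega(W,<)\le\eps/2\qquad\text{and}\qquad\Delta(W)\ge c\,\eps^{1/3}(\log^*(1/\eps))^{-154/3}.
\]
\end{proposition}

We shall build a function $V$ on a large square from $J$ oscillating signs $s_1,\dots,s_J$, which live on different scales. Its partial derivatives are bounded below by the product $s_1\cdots s_J$ plus a small positive constant. This product is flat, so $V$ hardly violates monotonicity on any set of columns. On the other hand, $\partial_xV-\partial_yV$ is more strongly correlated with $s_1+\dots+s_J$ than is possible for a monotone function of the same average slope, and the cut norm detects this.

\subsection{The scales}
Let $J=8\log^*(1/\eps)$, and let $\alpha$ be the power of two with $J^{-4}/2<\alpha\le J^{-4}$. Let $n=2^K$ be the least power of two with $\alpha^{-1}n^{-3}\le\eps/2$. Put $k_0=7\log(1/\alpha)$. Define $K_{J+1}=K$, $K_1=0$ and
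\[
 K_l=\max\bigl\{(l-1)k_0,\ \lceil(\log K_{l+1})^2\rceil\bigr\},\qquad l=J,\dots,2.
\]
Two applications of $x\mapsto\lceil(\log x)^2\rceil$ take a large $x$ below $\log x$. So the first term attains the maximum within $2\log^*K+2$ steps, and it continues to do so thereafter. Thus $K_l=(l-1)k_0$ for $l\le J/2+1$. Also $K_{l+1}-K_l\ge k_0$ for all $l$. Set
\[
 R_l=2^{K_l},\qquad N_l=R_{l+1}/R_l\ge\alpha^{-7},\qquad r_l=\alpha^2R_l.
\]
Then $R_1=1$ and $R_{J+1}=n$.

Let $\chi_l,P_l,Q_l$ be given by Lemma~\ref{Lgadget} with $N=N_l$. We have
\begin{equation}\label{PQ}
 \|P_l\|_*,\ \|Q_l\|_*\le\alpha^{-7}R_l.
\end{equation}
For $l\le J/2$ this holds because $N_l=\alpha^{-7}$. For $l>J/2$ we have $K_l\ge J$ and $\log\log N_l\le\sqrt{K_l}$. So the logarithms of the two norms are $O(\log J\,(\log J+\sqrt{K_l}))$, which is at most $K_l$.

We regard these matrices as functions on $[0,n]^2$, taking the row index to be $\lfloor x/R_l\rfloor$ and the column index to be $\lfloor y/R_l\rfloor$, both modulo $N_l$.

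\subsection{The signs}
Let $\kappa:\mathbb R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ near $\bbZ$, and equal to $1$ at distance at least $\alpha$ from $\bbZ$. We may assume that $\kappa'=O(\alpha^{-1})$ and $\kappa''=O(\alpha^{-2})$. For $1\le l\le J$ define
\[
 \kappa_l=\kappa(x/R_l)\kappa(y/R_l),\qquad \rho_l=(-1)^{\lfloor(x-y)/r_l\rfloor},\qquad s_l=\kappa_l\chi_l\rho_l\rho_{l+1},
\]
where $\rho_{J+1}=1$. Write $s=(s_1,\dots,s_J)$, a function from $[0,n]^2$ to $[-1,1]^J$.

We identify a function $f$ on $\{\pm1\}^J$ with its multilinear extension to $[-1,1]^J$. The extension preserves inequalities, and $f(0)$ is the mean of $f$.

\begin{lemma}\label{Lpot}
For every $f$ there is a Lipschitz function $T_f$ on $[0,n]^2$, vanishing on the boundary, such that $|T_f|\le\alpha^2n\|f\|_\infty$ and, away from finitely many diagonal lines,
\begin{align*}
 \partial_xT_f&=f(s)-f(0)+O(J\alpha\|f\|_\infty),\\
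 -\partial_yT_f&=f(s)-f(0)+O(J\alpha\|f\|_\infty).
\end{align*}
For the function $\pi(s):=s_1\cdots s_J$ we moreover have $|T_\pi|\le\alpha^2$.
\end{lemma}

\begin{proof}
Let $f_l(s_{l+1},\dots,s_J)$ be the coefficient of $s_l$ in $f(0,\dots,0,s_l,\dots,s_J)$. Then $f(s)-f(0)=\sum_ls_lf_l$. Each $f_l$ and each of its partial derivatives is bounded by $\|f\|_\infty$. Put
\[
 T_f:=\sum_{l=1}^Jr_l\dist\Bigl(\frac{x-y}{r_l},2\bbZ\Bigr)\,\kappa_l\chi_l\,\rho_{l+1}\,f_l(s_{l+1},\dots,s_J).
\]
Each $\kappa_k\chi_k$ is smooth, with gradient $O(1/\alpha R_k)$. For $k>l$, the jumps of $\rho_k$ lie on lines $x-y\in2r_l\bbZ$, where the $l$th term vanishes. So $T_f$ is Lipschitz.

Differentiating the distance in the $l$th term gives $s_lf_l$ for $\partial_x$ and $-s_lf_l$ for $\partial_y$. Differentiating the other factors gives
\[
 O\Bigl(r_l\|f\|_\infty\sum_{k\ge l}\frac1{\alpha R_k}\Bigr)=O(\alpha\|f\|_\infty).
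\]
The bounds on $|T_f|$ follow from $\sum_lr_l\le\alpha^2n$ and from the fact that, for $f=\pi$, only the term $l=1$ is nonzero.
\end{proof}

On the cube $\{\pm1\}^J$ define
\[
 \Sigma=s_1+\dots+s_J,\qquad g=(1-\pi)\sgn\Sigma,\qquad \mu=\E|\Sigma|,
\]
where $\E$ is the uniform average and $\sgn0=0$. Since $J$ is even, $g$ is an odd function, so $g(0)=0$. We need two further properties of $g$. The first is
\begin{equation}\label{gpi}
 1\pm g\ge\pi,
\end{equation}
which holds because $1\pm g-\pi=(1-\pi)(1\pm\sgn\Sigma)$. For the second, note that the average of $s_1s_2|\Sigma|$ over $s_1$ and $s_2$ is $1$ if $s_3+\dots+s_J=0$, and is $0$ otherwise. In the former case $s_3\cdots s_J=-1$, since $4$ divides $J$. Hence
\begin{equation}\label{gain}
 \E(\Sigma g)-\mu=-\E(\pi|\Sigma|)=2^{-(J-2)}\binom{J-2}{(J-2)/2}\ge\frac1J.
\end{equation}

Now let $\eta=C_1J\alpha$, with $C_1$ a sufficiently large absolute constant, and define
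\[
 V(x,y):=(1+\eta)(x+y)+T_g(x,y).
\]
Then $-n\le V\le3n$, and
\begin{equation}\label{gradV}
 \partial_xV=1+g(s)+O(J\alpha),\qquad\partial_yV=1-g(s)+O(J\alpha).
\end{equation}
By \eqref{gpi} and the choice of $C_1$,
\begin{equation}\label{lowerV}
 \partial_xV,\ \partial_yV\ge\pi(s)+\eta/2.
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{Lsmall}
For every measurable $A\subseteq[0,n]$ we have $\inv(V_A)\le n/\alpha$. The same holds with the two variables exchanged.
\end{lemma}

\begin{proof}
The product of the signs telescopes, giving $\pi(s)=\rho_1\prod_l\kappa_l\chi_l$. Fix the fractional parts of $x$ and $y$. Then $\rho_1$ is constant, and $\prod_l\kappa_l$ is a function of $x$ times a function of $y$, both with values in $[0,1]$. The remaining factor $\prod_l\chi_l$ is the tensor product of our matrices, which is $(J\alpha,2\sqrt n)$-flat by Lemma~\ref{Ltensor}. Integrate over the fractional parts and use the Cauchy--Schwarz inequality. For all $A$ and $B$ we get
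\[
 \Bigl|\iint_{B\times A}\pi(s)\Bigr|\le J\alpha|A||B|+2\sqrt{n|A||B|}\le(J+1)\alpha|A||B|+n/\alpha.
\]
Taking $B=\{V_A'<0\}$ and using \eqref{lowerV}, we find that $\int(-V_A')_+\le n/\alpha$.

By \eqref{lowerV} and Lemma~\ref{Lpot} with $f=\pi$, if $x'\ge x+1$ then
\[
 V(x',y)-V(x,y)\ge\bigl(\eta/2-O(J\alpha)\bigr)(x'-x)-2\alpha^2\ge0.
\]
So only pairs with $x<x'<x+1$ contribute to $\inv(V_A)$, and therefore $\inv(V_A)\le\int(-V_A')_+$. The argument for the other variable is the same.
\end{proof}

\begin{lemma}\label{Lfar}
There is a constant $c>0$ such that $\cn{U-V}\ge cJ^{-50}n^2$ for every monotone $U:[0,n]^2\to[-n,3n]$.
\end{lemma}

\begin{proof}
By approximation we may assume that $U$ is smooth. Note that $\partial_xU,\partial_yU\ge0$ and that both have integral $O(n^2)$. Let $\zeta=\kappa(x/n)\kappa(y/n)$, and for Lipschitz $F$ put
\[
 \Phi(F):=\iint\zeta\,\bigl[\Sigma(s)(\partial_xF-\partial_yF)-\mu(\partial_xF+\partial_yF)\bigr].
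\]
We bound $\Phi(U)$ from above and $\Phi(V)$ from below, and then compare the two.

Let $f$ be the multilinear extension of the function $|\Sigma|$ on the cube. Then $f(0)=\mu$, $\|f\|_\infty=J$, and $|\Sigma(s)|\le f(s)$ by convexity. As $U$ is monotone,
\[
 \Phi(U)\le\iint\zeta\,(f(s)-\mu)(\partial_xU+\partial_yU).
\]
Let $Z=\zeta T_f$. By Lemma~\ref{Lpot}, both $\partial_xZ$ and $-\partial_yZ$ equal $\zeta(f(s)-\mu)+O(J^2\alpha)$. Integration by parts gives $\iint(\partial_xZ\,\partial_yU-\partial_yZ\,\partial_xU)=0$. Therefore
\begin{equation}\label{PhiU}
 \Phi(U)\le O(J^2\alpha n^2).
\end{equation}

Next let $f$ be the multilinear extension of the function $\Sigma g$ on the cube. Since $\iint\partial_xT_f=0$, Lemma~\ref{Lpot} gives $\iint f(s)=n^2\,\E(\Sigma g)+O(J^2\alpha n^2)$. Outside a set of measure $O(J\alpha n^2)$ we have $\zeta=1$ and $s\in\{\pm1\}^J$, and there $\zeta\Sigma(s)g(s)=f(s)$. So \eqref{gradV} and \eqref{gain} yield
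\begin{equation}\label{PhiV}
 \Phi(V)\ge2n^2/J-O(J^2\alpha n^2).
\end{equation}

For the comparison, write $\Gamma=\cn{U-V}$, and let $\partial$ be either partial derivative. Put
\[
 b_l=\zeta\kappa_l\,\kappa\Bigl(\frac{x-y}{r_l}\Bigr)\kappa\Bigl(\frac{x-y}{r_{l+1}}\Bigr),\qquad
 a_l=\rho_l\rho_{l+1}b_l,\qquad E_l=\zeta\kappa_l-b_l+Q_lb_l,
\]
where the last factor of $b_l$ is omitted if $l=J$. The functions $P_la_l$ and $E_l$ are smooth and vanish on the boundary. By Lemma~\ref{Lgadget}(ii),
\begin{equation}\label{sandwich}
 |\zeta s_l-P_la_l|\le E_l,\qquad\iint E_l=O(\alpha n^2).
\end{equation}

If $\psi$ is smooth and $2$-periodic, its Fourier series shows that
\[
 \|\psi((x-y)/r)\|_*=O(\|\psi\|_\infty+\|\psi'\|_\infty)\qquad\text{for every }r>0.
\]
Apply this to $\kappa(t)$, to $(-1)^{\lfloor t\rfloor}\kappa(t)$ and to their derivatives. By the product rule, $\partial a_l$, $\partial b_l$ and $\partial(\zeta\kappa_l)$ have $*$-norm $O(\alpha^{-3}/r_l)=O(\alpha^{-5}/R_l)$. The functions $a_l$ and $b_l$ vanish near the jumps of $P_l$ and $Q_l$, so \eqref{PQ} gives
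\[
 \|\partial(P_la_l)\|_*,\ \|\partial E_l\|_*=O(\alpha^{-12}).
\]
Now use in turn $\partial U\ge0$ with \eqref{sandwich}, integration by parts with \eqref{dual}, and $\partial V=O(1)$ with \eqref{sandwich}. For either choice of sign,
\begin{align*}
 \pm\iint\zeta s_l\,\partial U&\le\iint(\pm P_la_l+E_l)\,\partial U\\
 &\le\iint(\pm P_la_l+E_l)\,\partial V+O(\alpha^{-12}\Gamma)\\
 &\le\pm\iint\zeta s_l\,\partial V+O(\alpha n^2+\alpha^{-12}\Gamma).
\end{align*}
Also $\iint\zeta\,\partial(U-V)=O(\Gamma)$, since $\|\partial\zeta\|_*=O(1/\alpha n)=O(1)$. As $\mu\le J$, we conclude that
\[
 |\Phi(U)-\Phi(V)|=O(J\alpha n^2+J\alpha^{-12}\Gamma).
\]
Since $J^2\alpha\le J^{-2}$ and $J$ is large, \eqref{PhiU} and \eqref{PhiV} give $\Phi(V)-\Phi(U)\ge n^2/J$. Hence $\Gamma$ is at least a constant multiple of $J^{-2}\alpha^{12}n^2$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plower}]
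Let $W$ be $0$ on $[0,\frac12]^2$ and $1$ on $(\frac12,1]^2$. For $x\le\frac12<y$, let
\[
 W(x,y)=W(y,x)=\frac{V(2nx,\,2ny-n)+n}{4n}.
\]
If $x\le\frac12<x'$, then $W(x,\cdot)\le W(x',\cdot)$. So only pairs in the same half of $[0,1]$ contribute to $\inv(W_A)$, and Lemma~\ref{Lsmall} gives $\Omega(W,<)\le\alpha^{-1}n^{-3}\le\eps/2$.

The restriction of a monotone kernel to $[0,\frac12]\times(\frac12,1]$ is monotone. So Lemma~\ref{Lfar} gives $\Delta(W)\ge cJ^{-50}/(16n)$. It remains to note that $n=O(J^{4/3}\eps^{-1/3})$.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{Spf}

Let $\eps$ be small and put $t=\log^*(1/\eps)$.

For the upper bound, let $W$ be any kernel with $\Omega(W,<)\le\eps$. Let $\beta$ be the largest power of two with $\beta^{85}\le t-1$, and let $n$ be the largest power of two with $n^3\eps\le\beta$. Then $n\ge\log(1/\eps)$, so $\log^*n\ge t-1\ge\beta^{85}$. Lemma~\ref{Ldisc} and Proposition~\ref{Pupper} give
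\[
 \Delta(W)=O(\sqrt\eps+1/n)=O(\eps^{1/3}t^{-1/255}).
\]
For large $t$ this is at most $\eps^{1/3}t^{-1/256}$. By \eqref{facts}, the bound applies to every graph with $\Omega(G)\le\eps$.

For the lower bound, take the kernel $W$ of Proposition~\ref{Plower}. By Lemma~\ref{Lrelabel},
\[
 \dm(W)\ge\tfrac15\bigl(c\,\eps^{1/3}t^{-154/3}-4\sqrt\eps\bigr)>\eps^{1/3}t^{-52}
\]
when $\eps$ is small. Choose graphs $G_\nu$ with $|G_\nu|\to\infty$ and $\cn{W_{G_\nu}-W}\to0$. Then $\dm(G_\nu)\to\dm(W)$, and \eqref{facts} shows that $\Omega(G_\nu)\le\eps$ for all large $\nu$. Hence $\omega(\eps)\ge\eps^{1/3}t^{-52}$.\qed

\end{document}
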